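\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
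\newcommand{\tor}{{\rm tor}}
\newcommand{\cyc}{{\rm cyc}}

\begin{document}

\title[Circular distributions in semi-abelian varieties]{On circular distributions\\ with values in semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all circular distributions with values in any semi-abelian variety over any finitely generated field of characteristic zero. No prime is inverted and the torsion is described exactly. The case of the multiplicative group over $\QQ$ is the subject of a conjecture of Coleman, and there the result corrects a theorem of Burns, Daoud and Seo.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}\label{intro}

The distribution relation satisfied by the numbers $1-\zeta$ is the prototype of the norm relations of an Euler system. Coleman conjectured that this relation, together with Galois equivariance over $\QQ$, comes close to characterising these numbers. His local theorem on norm-compatible units \cite{Col}, which lies behind the conjecture, allows base fields larger than $\QQ_p$. It is therefore natural to ask what happens globally when the base field is enlarged, and when $\Gm$ is replaced by another algebraic group. In this article we answer both questions.

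Throughout, $K$ is a finitely generated field of characteristic zero, $K^c\supseteq\QQ^c$ is an algebraic closure of $K$, and $\G_K:=\Gal(K^c/K)$. We write $\mu^*$ for the set of roots of unity other than $1$. We fix a semi-abelian variety $G$ over $K$ and write its group law additively.

\begin{definition}
A \emph{circular distribution} for $G$ over $K$ is a $\G_K$-equivariant function $f:\mu^*\to G(K^c)$ such that
\begin{equation}\label{dist}
\sum_{\zeta^a=\varepsilon}f(\zeta)=f(\varepsilon)\qquad\text{for all }a\ge1\text{ and }\varepsilon\in\mu^*.
\end{equation}
We write $\D_K(G)$ for the group of all such functions.
\end{definition}

The group $\D_\QQ(\Gm)$ is the one considered by Coleman. It identifies with the group of Euler systems for $\Gm$ over $\QQ$ (see \cite[\S1]{BDS}).

The rule $([a]f)(\zeta):=f(\zeta^a)$ defines an action of $\Zh^\times$ on $\D_K(G)$, which extends to the ring $R:=\varprojlim_n\ZZ[(\ZZ/n)^\times]$. We set
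\[\Gamma:=\{a\in\Zh^\times: a\equiv1\bmod 4\},\qquad \Gamma_n:=\{a\in\Gamma:a\equiv1\bmod n\},\]
and $\mathcal O[[\Gamma]]:=\varprojlim_n\mathcal O[\Gamma/\Gamma_n]$ for any commutative ring $\mathcal O$. We also use the lattices of cocharacters
\[X:=\Hom_K(\Gm,G)\subseteq X^c:=\Hom_{K^c}(\Gm,G).\]
There are three explicit families of circular distributions.

\begin{example}\label{exC}
The function $\Phi(\zeta):=1-\zeta$ belongs to $\D_\QQ(\Gm)$. An element $r=\sum_i x_i\otimes r_i$ of $X\otimes R$ therefore gives an element $r\Phi:=\sum_i x_i\circ(r_i\Phi)$ of $\D_K(G)$. We set
\[\cC:=\{r\Phi: r\in X\otimes\ZZ[[\Gamma]]\}.\]
\end{example}

\begin{example}\label{exT}
For each squarefree $n>1$ choose a point $t_n\in G(K)$ of finite order prime to $n$. If $n$ is composite, require that $t_n$ be killed by $\ell-1$ for every prime $\ell\mid n$. For general $n>1$, with radical $n_0$, put $t_n:=(n/n_0)^{-1}t_{n_0}$ in the cyclic group generated by $t_{n_0}$. The function with value $t_n$ at every root of unity of order $n$ belongs to $\D_K(G)$. We write $\cT$ for the group of these functions.
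\end{example}

\begin{example}\label{exW}
Let $q$ be a prime. Put $q^*:=q$ if $q$ is odd and $2^*:=4$, and let $P_q$ be the set of roots of unity of order $q^*$. For $x\in\ZZ_q\otimes X^c$ and a root of unity $\xi$, write $x(\xi)$ for the value of $x$ on the $q$-primary component of $\xi$. Define a free $\ZZ_q$-module of finite rank by
\[Y_q:=\Big\{\G_K\text{-equivariant maps }y:P_q\to\ZZ_q\otimes X^c\ \text{ with }\sum_{\eta\in P_q}y(\eta)(\eta)=0\Big\}.\]
For a prime $\ell\ne q$ put $([\ell]y)(\eta):=y(\eta^\ell)$. Given $y\in Y_q$, define $y_m$ for $m$ prime to $q$ by $y_1:=y$ and
\begin{equation}\label{rec}
y_{m\ell}=[\ell]y_m\ \text{ if }\ell\mid m,\qquad y_{m\ell}=\frac{\ell[\ell]-1}{\ell-1}\,y_m\ \text{ if }\ell\nmid m .
\end{equation}
Write $\zeta\in\mu^*$ as $\varepsilon\xi$, where $\varepsilon$ has order $m$ prime to $q$ and $\xi$ has order $q^k$, and set
\[w_y(\zeta):=y_m(\xi^{q^k/q^*})(-\xi)\ \text{ if }q^k\ge q^*,\qquad w_y(\zeta):=0\ \text{ otherwise}.\]
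We check in \S\ref{torsion section} that $w_y\in\D_K(G)$. We write $\cW$ for the group of all sums $\sum_qw_{y^{(q)}}$ with $(y^{(q)})_q\in\prod_qY_q$. Such a sum is finite at each $\zeta$.
\end{example}

One more group is needed to state the result. For a prime $p$, evaluation at $p\in\Gm(K)$ gives an injective map $\QQ\otimes X\to\QQ\otimes G(K)$, $x\mapsto x(p)$. Let $L_p\supseteq X$ be the group of those $x$ for which $x(p)$ lies in the image of $G(K)$. We set
\[\cA:=\Big\{(a_p)_p\in\prod_p(\ZZ_{(p)}\otimes X):\ a_p-a_q\in(p-1)(\ZZ_{(q)}\otimes L_p)\text{ for all primes }p\ne q\Big\}.\]
This group contains $X$, embedded diagonally.

\begin{theorem}\label{main}
For each $f\in\D_K(G)$ and each prime $p$ there is a unique $a_p(f)\in\QQ\otimes X$ such that
\[\sum_{\zeta^p=1,\ \zeta\neq1}f(\zeta)=a_p(f)(p)\quad\text{in }\QQ\otimes G(K).\]
The assignment $f\mapsto(a_p(f))_p$ maps $\D_K(G)$ onto $\cA$ and induces an exact sequence
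\[0\longrightarrow\cT\oplus\cW\oplus\cC\longrightarrow\D_K(G)\longrightarrow\cA/X\longrightarrow0 .\]
Moreover, the natural maps $X\otimes\ZZ[[\Gamma]]\to\cC$ and $\prod_qY_q\to\cW$ are bijective.
\end{theorem}

The group $\cA/X$ is uncountable whenever $X\ne0$. Indeed, if all $a_p$ lie in $X$, then the condition for the pair $(p,q)$ is automatic unless $q\mid p-1$, in which case $q<p$. One may therefore choose the $a_p$ one after another by the Chinese Remainder Theorem, with infinitely many choices at each step. The corresponding distributions are written down in \S\ref{completion}. Modulo torsion, their values are still images under cocharacters of roots of cyclotomic numbers.

\begin{corollary}\label{cor}\
\begin{itemize}
\item[(i)] $\D_K(G)$ contains a function with a value of infinite order if and only if $G$ contains $\Gm$ over $K$. If $G$ is an abelian variety, then $\D_K(G)=\cT$.
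\item[(ii)] Every $f\in\D_K(\Gm)$ takes algebraic values, and $f(\sigma\zeta)/\sigma f(\zeta)$ is a root of unity for all $\sigma\in\G_\QQ$ and $\zeta\in\mu^*$.
\item[(iii)] For $\Gm$ over $\QQ$ there is an exact sequence
\[0\to\cT\oplus R\Phi\to\D_\QQ(\Gm)\to\cA/\ZZ\to0.\]
Here $\cT$ is the product of one copy of $\{\pm1\}$ for each odd squarefree $n>1$, and $\cA$ is the group of sequences of integers $(a_p)_p$ such that $a_p\equiv a_q\bmod q^i$ whenever $q^i\mid p-1$.
\end{itemize}
\end{corollary}

The closest earlier work concerns $\Gm$ over $\QQ$. Seo \cite{Seo} studied the distributions of finite order, and Burns and Seo \cite{BS} showed that every distribution is cyclotomic after profinite completion (see also \cite{BD}). The main result of Burns, Daoud and Seo \cite[Th.~1.6]{BDS} asserts that $\D_\QQ(\Gm)$ is the direct sum of $R\Phi$ and a subgroup of $\cT$. Corollary~\ref{cor}(iii) shows that this assertion omits the term $\cA/\ZZ$ (see Remark~\ref{gap}).

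We do not claim to be the first to notice non-cyclotomic distributions. Bullach, Burns, Daoud and Seo \cite{BBDS} prove their Scarcity Conjecture over $\QQ$ after inverting $2$. In their introduction they also announce a characterisation of $\D_\QQ(\Gm)$, stating that many of its elements are not cyclotomic, and they defer the details to a supplementary article that we have not seen. The main contribution of Theorem~\ref{main} is to treat all $K$ and all $G$.

Coleman's conjecture has been generalised in another direction in \cite{BDSS} and \cite{BBDS}, and Sakamoto and Kurihara \cite{SK} have proved, under hypotheses on the representation, that modules of $p$-adic Euler systems are free of rank one. In those works the Euler factors change with the field and the representation. Here Coleman's relation \eqref{dist} is kept fixed. Their results therefore do not apply to $\D_K(G)$ in general, and ours say nothing about the Scarcity Conjecture over fields other than $\QQ$.

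\begin{remark}\label{gap}
By Theorem~\ref{main} there is an $f\in\D_\QQ(\Gm)$ with $a_2(f)=0$ and $a_3(f)=2$, whereas $a_2=a_3$ on $\cT\oplus R\Phi$. The construction of $f$ in Proposition~\ref{existence} is elementary. The difficulty in \cite{BDS} lies in Proposition~2.6(iv) of that article. It uses a map to the pro-$p$ completion of a subgroup from the image of that completion in the completion of a larger group. The natural map goes in the opposite direction and need not be injective.
\end{remark}

\begin{remark}
The answer does depend on $K$. If $K=\QQ(\sqrt[3]{2})$ and $G=\Gm$, then $1/3\in L_2$, so the recursive choice above may start from $a_2=1/3$. Hence there is an $f\in\D_K(\Gm)$ with $f(-1)=\pm\sqrt[3]{2}$.
\end{remark}

\begin{remark}
Theorem~\ref{main} determines $\D_K(G)$ for every connected commutative algebraic group $G$. Let $U$ be the maximal vector subgroup of $G$, so that $G/U$ is semi-abelian. A discrete $\G_K$-module that is a $\QQ$-vector space is injective, and so $\D_K(G)\cong\D_K(\mathbb G_a)^{\dim U}\oplus\D_K(G/U)$. The group $\D_K(\mathbb G_a)$ is given by Fourier inversion. For $n>1$ and a character $\chi$ modulo $n$, put $\hat f(n,\chi):=\sum_a\chi(a)f(e^{2\pi ia/n})$. Then \eqref{dist} says exactly that $\hat f(n\ell,\chi)=(1-\chi(\ell))\hat f(n,\chi)$ for all primes $\ell$, where $\chi(\ell)=0$ if $\ell\mid n$. One may thus prescribe freely the elements $\hat f(p,1)\in K$ and, for primitive $\chi\ne1$, the quotients $c_\chi$ of $\hat f(n,\chi)$ by the Gauss sum of $\chi$, subject only to $\sigma c_\chi=c_{\sigma\circ\chi}$ for $\sigma\in\G_K$.
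\end{remark}

\section{The proof of Theorem \ref{main}}

The central step, in \S\ref{vanishing section}, is a vanishing theorem for abelian varieties and anisotropic tori over $\QQ$. A distribution with a non-torsion value must have non-zero components at characters with a great deal of tame ramification. On the other hand, reducing \eqref{dist} modulo primes restricts these characters in terms of the Galois action on a Tate module. We show that the two conclusions are incompatible.

In \S\ref{reduction section} we deduce that every distribution comes from $\D_\QQ(\Gm)$ up to torsion and a bounded denominator. In \S\ref{integrality section} we control that denominator one prime at a time. The only result on Euler systems that we import at this point is \cite[Th.~3.1]{BS}. We treat torsion-valued distributions in \S\ref{torsion section} and construct the remaining ones in \S\ref{completion}. No result of \cite{BDS} is used.

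We write $\mu_n$ for the group of $n$-th roots of unity, $\QQ(n):=\QQ(\mu_n)$, and $F^\cyc$ for the field obtained by adjoining all roots of unity to $F$. If $F$ is finitely generated, we identify $\Gal(F^\cyc/F)$ with an open subgroup of $\Zh^\times=\prod_\ell\ZZ_\ell^\times$.

\subsection{Initial observations}\label{initial}
A \emph{distribution} with values in an abelian group is a function on $\mu^*$ that satisfies \eqref{dist}. Equivalently, for each $\zeta$ of order $n>1$ and each prime $\ell$,
\begin{align}
\sum_{\xi^\ell=\zeta}f(\xi)&=f(\zeta)&&\text{if }\ell\mid n,\label{R1}\\
\sum_{\varepsilon\in\mu_\ell\setminus\{1\}}f(\varepsilon\zeta)&=f(\zeta^\ell)-f(\zeta)&&\text{if }\ell\nmid n.\label{R2}
\end{align}
Each sum runs over one orbit of $\Gal(\QQ(n\ell)/\QQ(n))$. We refer to the roots of unity of order $n$ as \emph{level} $n$, and write $s_n(f)$ for the sum of the values of $f$ at level $n$. The two relations give
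\begin{equation}\label{sn}
s_{p^k}(f)=s_p(f)\ \text{ for }k\ge1,\qquad s_n(f)=0\ \text{ if $n$ is not a prime power.}
\end{equation}

Let $G^{\rm t}$ be the maximal torus of $G$, so that $G/G^{\rm t}$ is an abelian variety.

\begin{lemma}\label{ribet}
The group $G(F)_\tor$ is finite for every finite extension $F$ of $K$. There is a finite Galois extension $K'$ of $K$ that splits $G^{\rm t}$ and satisfies
\[G(K'^{\,\cyc})_\tor=G^{\rm t}(K^c)_\tor+G(K')_\tor .\]
\end{lemma}

\begin{proof}
Ribet \cite{Ri2} proved that $A(F^\cyc)_\tor$ is finite for an abelian variety $A$ over a number field $F$. The same holds for finitely generated $F$, because specialisation at a closed point of a smooth model over $\QQ$, at which $A$ has good reduction, is injective on torsion. The first claim follows. For the second, let $K_1$ be a finite Galois splitting field of $G^{\rm t}$. Then $G^{\rm t}(K^c)_\tor$ has finite index in $G(K_1^\cyc)_\tor$, and we take $K'=K_1(\mu_n)$ for sufficiently divisible $n$.
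\end{proof}

We fix such a field $K'$, and a multiple $N$ of $4$ with $\Gamma_N\subseteq\Gal(K'^{\,\cyc}/K')$. Then $f(\zeta^\gamma)=\gamma f(\zeta)$ for $f\in\D_K(G)$ and $\gamma\in\Gamma_N$. Note that $\ZZ_\ell^\times$ acts trivially on $G(K'^{\,\cyc})[q^\infty]$ if $\ell\nmid Nq$.

\begin{lemma}\label{constant}\
\begin{itemize}
\item[(i)] A $\ZZ$-valued distribution that is fixed by an open subgroup of $\Zh^\times$ is zero.
\item[(ii)] Let $q$ be a prime, $n>1$ an integer prime to $q$, and $g$ a $\G_K$-equivariant distribution with values in $\ZZ_{(q)}\otimes G(K^c)$. Suppose that the values of $g$ at level $n\ell$ are torsion for all primes $\ell\nmid nq$. Then $g$ is constant on level $n$, with value in $\ZZ_{(q)}\otimes G(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ divide the order of $\zeta$, and take an open pro-$p$ subgroup of $\ZZ_p^\times$ that fixes both $\zeta$ and the distribution. Its orbits on the $p^j$-th roots of $\zeta$ have a common size, which is a power of $p$ tending to infinity with $j$. By \eqref{dist}, this size divides the value at $\zeta$.

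(ii) Let $B$ be the group of elements of $G(K'^{\,\cyc})[q^\infty]$ fixed by $\Gamma_N\cap\ZZ_q^\times$. It is finite by Lemma~\ref{ribet}. Given $\zeta$ of order $n$ and $a$ prime to $n$, choose a prime $\ell\nmid N$ with $\ell\equiv a\bmod n$ and $\ell\equiv1\bmod q\cdot\#B$. The elements $g(\varepsilon\zeta)$ with $\varepsilon\in\mu_\ell\setminus\{1\}$ lie in $B$. They are conjugate under $\ZZ_\ell^\times$, and hence equal. So \eqref{R2} gives $g(\zeta^a)-g(\zeta)\in(\ell-1)B=0$. By equivariance the common value is fixed by $\G_K$.
\end{proof}

For the next two lemmas, let $G$ be a torus or an abelian variety over $\QQ$. We put $\Lambda:=G(\QQ^\cyc)/G(\QQ^\cyc)_\tor$ and write $\Lambda_n$ for the subgroup fixed by $\Gal(\QQ^\cyc/\QQ(n))$.

\begin{lemma}\label{free}
The abelian group $\Lambda_n$ is free.
\end{lemma}

\begin{proof}
Let $E\supseteq\QQ(n)$ be a number field that splits $G^{\rm t}$, and put $\Delta:=\Gal(E^\cyc/E)$. Then $\Lambda_n$ embeds in $\Lambda':=(G(E^\cyc)/G(E^\cyc)_\tor)^\Delta$. The subgroup $G(E)/G(E)_\tor$ of $\Lambda'$ is free, by the Mordell--Weil theorem or because $E^\times/E^\times_\tor$ is free. The quotient embeds in $H^1(\Delta,G(E^\cyc)_\tor)$, so it is enough to show that this group has finite exponent. For an abelian variety this follows from Ribet's theorem. For a torus, each $\delta\in\Delta$ acts on the coefficients as multiplication by $\delta\in\Zh^\times$. By Sah's lemma the cohomology group is killed by every $\delta-1$, and hence by $\#E^\times_\tor$.
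\end{proof}

The following is a version of \cite[Lem.~2.1 and 2.2]{BS}.

\begin{lemma}\label{tower}
Let $p$ be a prime dividing $n$, and $g$ a $\G_\QQ$-equivariant distribution with values in $\ZZ_p\otimes\Lambda$. Then $g$ vanishes at all levels $np^k$ $(k\ge0)$ in each of the following cases.
\begin{itemize}
\item[(i)] $([\gamma]-1)g$ vanishes at all these levels, for some $\gamma\in\Zh^\times$ whose component in $\ZZ_p^\times$ has infinite order.
\item[(ii)] $g$ vanishes at all levels $mp^k$ $(k\ge0)$, for some multiple $m$ of $n$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $\gamma$ topologically generates an open subgroup of $\Gal(\QQ(np^\infty)/\QQ)$. So there is a $k_0$ such that the values of $g$ at all levels $np^k$ lie in the free $\ZZ_p$-module $\ZZ_p\otimes\Lambda_{np^{k_0}}$. If $\xi$ has order $np^k$ with $k>k_0$, then \eqref{R1} reads $g(\xi^p)=p\,g(\xi)$. The values at levels $np^k$ with $k\ge k_0$ are therefore infinitely $p$-divisible in this module, so they vanish. The remaining values vanish by \eqref{R1}.

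In case (ii) we may assume by induction that $m=n\ell$ with $\ell$ prime. If $\ell\mid n$ we use \eqref{R1}. Otherwise, by \eqref{R2}, case (i) applies to the element $\gamma$ with component $1$ at $\ell$ and $\ell$ at all other primes.
\end{proof}

\subsection{Abelian varieties and anisotropic tori}\label{vanishing section}
In this section we prove the following result.

\begin{theorem}\label{vanishing}
Let $G$ be an abelian variety over $\QQ$, or a torus over $\QQ$ with $\Hom_\QQ(\Gm,G)=0$. Then every $f\in\D_\QQ(G)$ is torsion-valued.
\end{theorem}

Fix such $G$ and $f$. We regard Dirichlet characters as characters of both $\Zh^\times$ and $\G_\QQ$. We say that $\psi$ \emph{occurs in $f$} (at level $n$) if $\psi$ factors through $(\ZZ/n)^\times$ and $e_\psi f(\zeta)\ne0$ in $\QQ^c\otimes G(\QQ(n))$ for some $\zeta$ of order $n>1$. Here $e_\psi$ is the usual idempotent of $\QQ^c[(\ZZ/n)^\times]$.

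\begin{proposition}\label{spread}
Suppose that $f$ is not torsion-valued, and let $\cQ$ and $\Sigma$ be finite sets of primes. Then some character $\psi$ occurring in $f$ has the following property. For each $q\in\cQ$, the Sylow $q$-subgroup of the image of $\psi$ is non-trivial and equals $\psi(\ZZ_{\ell}^\times)$ for some prime $\ell\notin\Sigma$.
\end{proposition}

\begin{proof}
We regard $f$ as a non-zero distribution with values in $\Lambda$. Choose a prime $s\notin\cQ$ and an element $\gamma\in\ZZ_s^\times$ of infinite order. By Lemma~\ref{tower}(ii), $f$ is non-zero at some level divisible by $s$. By Lemma~\ref{tower}(i) with $p=s$, it follows that $([\gamma]-1)f\ne0$. Hence some $\psi$ with $\psi(\gamma)\ne1$ occurs in $f$.

Take any such $\psi$, with $e_\psi f(\zeta)\neq0$ for $\zeta$ of order $n$. Let $q\in\cQ$, and let $q^j$ be the $q$-part of the order of $\psi$. We claim that $\psi\eta$ occurs in $f$ at level $n\ell$ for some prime $\ell\notin\Sigma$ not dividing $n$ and some character $\eta$ modulo $\ell$ whose order is a power of $q$ greater than $q^j$.

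Suppose not. Let $e\in\ZZ[(\ZZ/n)^\times]$ be $\varphi(n)$ times the sum of the $e_{\psi'}$ over the Galois conjugates $\psi'$ of $\psi$. Then $x:=e(\gamma-1)f(\zeta)$ is a non-zero element of $\Lambda_n$. Given $i>j$, choose a prime $\ell\notin\Sigma$ with $\ell\equiv\gamma\bmod nq^i$. Since $q\ne s$ we have $\ell\equiv1\bmod q^i$, so there is a field $F$ between $\QQ(n)$ and $\QQ(n\ell)$ of degree $q^i$ over $\QQ(n)$. Take $\varepsilon$ of order $\ell$ and put
\[y:=e\Tr_{\QQ(n\ell)/F}f(\varepsilon\zeta)\in\Lambda,\]
where $e$ acts through $(\ZZ/n\ell)^\times=(\ZZ/n)^\times\times(\ZZ/\ell)^\times$. By our assumption and Galois conjugation, $e_{\psi'\eta}f(\varepsilon\zeta)=0$ for all $\psi'$ and all characters $\eta$ of $\Gal(F/\QQ(n))$ of order greater than $q^j$. So $y$ is fixed by the subgroup of index $q^j$ in this cyclic group. By \eqref{R2},
\[x=\Tr_{F/\QQ(n)}(y)\in q^{i-j}\Lambda_n .\]
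As $i$ is arbitrary, this contradicts Lemma~\ref{free}. The claim is proved.

Since $s\mid n$, we have $\psi\eta(\gamma)=\psi(\gamma)\ne1$. We may therefore apply the claim to each $q\in\cQ$ in turn. The twist made for $q$ secures the required property at $q$. Later twists preserve it, because their orders are prime to $q$ and their conductors are new primes.
\end{proof}

For a prime $p$, let $T$ be the $p$-adic Tate module of $G$, and put $V:=\QQ_p^c\otimes_{\ZZ_p}T$ and $H:=\Gal(\QQ^c/\QQ(p^\infty))$.

\begin{lemma}\label{choice}
For all sufficiently large $p$ the following claims hold.
\begin{itemize}
\item[(i)] $V$ is a semisimple representation of $\G_\QQ$, and some element of $\G_\QQ$ acts on $T$ as a scalar of infinite order.
\item[(ii)] For each irreducible subrepresentation $W$ of $V$, some element of $H$ acts on $W$ with prime order.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is clear for tori. For abelian varieties it combines theorems of Faltings \cite{Fa} and Bogomolov \cite{Bo}.

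For large $p$, the $\G_\QQ$-module $G[p]$ is semisimple and $G[p]^H=0$. For abelian varieties the first fact is proved in \cite{Za}, and the second follows from Ribet's theorem. For a torus with Galois splitting field $E$, take $p$ unramified in $E$ and prime to $[E:\QQ]$. Then $\G_\QQ$ acts on $G[p]=X^c\otimes\mu_p$ through a group of order prime to $p$, and $G[p]^H\cong(X^c/p)^{\Gal(E/\QQ)}=X/p=0$.

Suppose that (ii) fails for $W$. The image of $H$ in ${\rm GL}(W)$ is then torsion-free and has an open pro-$p$ subgroup, so it is a pro-$p$ group. Hence $H$ fixes a non-zero vector in each irreducible constituent of the reduction of a $\G_\QQ$-stable lattice in $W$. By the Brauer--Nesbitt theorem and semisimplicity, such a constituent embeds in $\FF_p^c\otimes G[p]$. This contradicts $G[p]^H=0$.
\end{proof}

We fix such a prime $p$ and an embedding $\QQ^c\subset\QQ_p^c$. The next argument combines the Kummer theory of Bashmakov and Ribet (cf.\ \cite{Ri1}) with the principle that norm relations force congruences (cf.\ \cite[\S4.8]{Ru}).

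\begin{proposition}\label{obstruction}
If $\psi$ occurs in $f$, then $V$ has an irreducible subrepresentation $W$ with the following property. If $g\in H$ acts on $W$ with finite order and $\psi(g)\ne1$, then $\psi(g)$ is not an eigenvalue of $g$ on $W$.
\end{proposition}

\begin{proof}
Suppose that $e_\psi f(\zeta_0)\ne0$ with $\zeta_0$ of order $n$. Put $F:=\QQ(n)$ and $L:=F(\mu_{p^\infty},G[p^\infty])$, and let $M\subseteq G(F)$ be generated by the values of $f$ at level $n$. For $x\in M$ choose points $x_j\in G(\QQ^c)$ with $x_0=x$ and $px_{j+1}=x_j$. Let $c_x:\G_F\to T$ be the cocycle $\sigma\mapsto((\sigma-1)x_j)_j$. Its restriction to $\G_L$ is a homomorphism that is independent of the choices and additive in $x$.

Since $G(F)/G(F)_\tor$ is free, the Kummer map $\QQ_p\otimes M\to H^1(F,\QQ_p\otimes_{\ZZ_p} T)$ is injective. By Lemma~\ref{choice}(i), some central element of $\Gal(L/F)$ acts on $T$ as a scalar other than $1$. So $H^1(\Gal(L/F),\QQ_p\otimes_{\ZZ_p} T)=0$ by Sah's lemma. Thus $x\mapsto c_x$ extends to an injective linear map $\QQ_p^c\otimes M\to\Hom(\G_L,V)$. The image $c$ of $e_\psi f(\zeta_0)$ is non-zero and satisfies
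\begin{equation}\label{conj}
c(\sigma h\sigma^{-1})=\psi(\sigma)^{-1}\sigma c(h)\qquad(\sigma\in\G_\QQ,\ h\in\G_L).
\end{equation}
The span of $c(\G_L)$ is therefore a non-zero subrepresentation of $V$. Let $W$ be an irreducible subrepresentation of this span.

Let $g\in H$, let $d$ be the order of its restriction to $F$, and let $x=(g-1)f(\zeta)$ with $\zeta$ of order $n$. We claim that
\begin{equation}\label{local}
c_x(g^d)\in(g^d-1)T .
\end{equation}
Fix $j\geq1$. By Chebotarev's theorem there are infinitely many primes $\ell\nmid np$ with a place $v$ of $\QQ^c$ above $\ell$ whose Frobenius agrees with $g$ on $F(\mu_{p^j},p^{-j}M)$. Choose one such that $G$ extends to an abelian scheme or a torus over $\ZZ_{(\ell)}$ and all points of $M$ are integral at $v$. Then $\ell\equiv1\bmod p^j$ and $g\zeta=\zeta^\ell$, so \eqref{R2} gives
\[x=\sum_{\varepsilon\in\mu_\ell\setminus\{1\}}f(\varepsilon\zeta).\]
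The summands are conjugate under the inertia group of $v$. They are also integral at $v$. This is automatic for an abelian variety. For a torus, inertia acts trivially on $X^c$, so the summands have the same valuation in $\QQ\otimes X^c$, and their sum has valuation zero.

Let $k$ be the residue field of $F$ at $v$. It has degree $d$ over $\FF_\ell$ and is also the residue field of $F(\mu_\ell)$. The summands all have the same reduction in $G(k)$, so $x$ reduces into $(\ell-1)G(k)\subseteq p^jG(k)$. Hence there is a $t\in G[p^j]$ such that $x_j-t$ reduces into $G(k)$. The points $(g^d-1)x_j$ and $(g^d-1)t$ of $G[p^j]$ then have the same reduction, and so are equal. This proves \eqref{local} modulo $p^jT$ for every $j$, and \eqref{local} follows.

Now take $h\in\G_L$. The element $hg$ lies in $H$ and acts as $g$ on both $F$ and $T$. Also $(hg)^d=h'g^d$, where $h':=\prod_{i=0}^{d-1}g^ihg^{-i}\in\G_L$. Subtracting \eqref{local} for $g$ from \eqref{local} for $hg$ gives $c_x(h')\in(g^d-1)T$.

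Assume that $\psi(g)\ne1$. Then $e_\psi f(\zeta_0)$ is a linear combination of the points $x=(g-1)f(\zeta)$, and so $c(h')\in(g^d-1)V$. By \eqref{conj} we have $c(h')=\nu c(h)$ with $\nu:=\sum_{i=0}^{d-1}\psi(g)^{-i}g^i$. Since $W$ lies in the span of the $c(h)$ and is a direct summand of $V$, we obtain
\[\nu W\subseteq W\cap(g^d-1)V=(g^d-1)W .\]
If $w\in W$ satisfies $gw=\psi(g)w$, then $dw=\nu w$ lies in $(g^d-1)W$ and is fixed by $g^d$. When $g$ has finite order on $W$, this forces $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Let $W_1,\dots,W_r$ represent the isomorphism classes of irreducible subrepresentations of $V$. By Lemma~\ref{choice}(ii) there is a $g_i\in H$ acting on $W_i$ with prime order $q_i$. We replace $g_i$ by its $q_i$-primary component in the procyclic group that it generates, which does not change its action on $W_i$. Put $\cQ:=\{q_1,\dots,q_r\}$, and let $\Sigma$ consist of $p$ and the primes at which $V$ is ramified.

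Suppose that $f$ is not torsion-valued. Take $\psi$ as in Proposition~\ref{spread} and then $W$ as in Proposition~\ref{obstruction}, say $W\cong W_i$. Some eigenvalue $\xi$ of $g_i$ on $W$ has order $q_i$. Both $\xi$ and $\psi(g_i)$ lie in the Sylow $q_i$-subgroup of the image of $\psi$. So there is an element $u$ of an inertia group at a prime outside $\Sigma$ with $\psi(ug_i)=\xi$. But $u$ lies in $H$ and acts trivially on $V$, so $g=ug_i$ contradicts Proposition~\ref{obstruction}.
\end{proof}

\subsection{The reduction to $\Gm$ over $\QQ$}\label{reduction section}
We return to general $K$ and $G$. For a function $f$ on $\mu^*$ and a field automorphism $\sigma$ we put $(\sigma*f)(\zeta):=\sigma f(\sigma^{-1}\zeta)$. We regard $X\otimes\D_\QQ(\Gm)$ as a subgroup of $\D_K(G)$.

\begin{proposition}\label{reduction}\
\begin{itemize}
\item[(i)] If $k$ is the algebraic closure of $\QQ$ in $K$, then $\D_K(\Gm)=\D_k(\Gm)$.
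\item[(ii)] For each $f\in\D_K(G)$ there are $m\ge1$ and $f_0\in X\otimes\D_\QQ(\Gm)$ such that $mf-f_0$ is torsion-valued.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $f\in\D_K(\Gm)$ and $\zeta\in\mu^*$. Let $v$ be the valuation of $K(\zeta)$ attached to a prime divisor on a normal projective model over $k(\zeta)$. An extension $w$ of $v$ to $K^\cyc$ is unramified, and so $\ZZ$-valued. Its decomposition group is open, because the residue field of $v$ is finitely generated of characteristic zero. By Lemma~\ref{constant}(i), $w\circ f=0$. Thus $f(\zeta)$ has trivial divisor, and so is algebraic. The claim follows since $\G_K\to\G_k$ is surjective.

(ii) If $K$ is a number field, then Frobenius reciprocity identifies $\D_K(G)$ with $\D_\QQ(\Res_{K/\QQ}G)$. We consider three cases.

Suppose first that $G$ is an abelian variety. We must show that $f$ is torsion-valued. For number fields this is Theorem~\ref{vanishing}, applied to $\Res_{K/\QQ}G$. In general, suppose that $f(\zeta)$ has infinite order, and enlarge $K$ so that $\zeta\in K$. Spread $G$ out to an abelian scheme over a smooth model of $K$ over $\QQ$. By N\'eron's specialisation theorem \cite[Ch.~9, \S6]{La}, there is a closed point $z$ at which $f(\zeta)$ specialises to a point of infinite order. Take a place of $K$ centred at $z$ with residue field $\QQ(z)$, and extend it to $K^c$. Its decomposition group surjects onto $\G_{\QQ(z)}$, so $f$ reduces to an element of $\D_{\QQ(z)}(G_z)$. This element is not torsion-valued, which is a contradiction.

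Suppose next that $G=\Gm$. By (i) we may assume that $K$ is a number field. View $f$ in $\D_\QQ(\Res_{K/\QQ}\Gm)$ and let $f_0\in\D_\QQ(\Gm)$ be its norm. Then $[K:\QQ]f-f_0$ takes values in the norm-one torus, to which Theorem~\ref{vanishing} applies.

In general, the first case and Lemma~\ref{ribet}, both applied to $G/G^{\rm t}$, show that a non-zero multiple of $f$ takes values in $G^{\rm t}$. By the second case over $K'$, a further multiple $m'f$ agrees modulo torsion with some $f_1\in X^c\otimes\D_\QQ(\Gm)$. For $\sigma\in\G_K$, the operator $\sigma*$ fixes $f$ and acts on $X^c\otimes\D_\QQ(\Gm)$ through the first factor. We may therefore take $m=m'[K':K]$ and $f_0=\sum_{\sigma\in\Gal(K'/K)}\sigma*f_1$.
\end{proof}

\subsection{Integrality at each prime}\label{integrality section}
For $f\in\D_K(G)$ we write $\bar f$ for the induced function with values in $\QQ\otimes G(K^c)$. Let $\deg$ denote the augmentation of $\QQ[[\Gamma]]$, and let $e_\Gamma\in\QQ[[\Gamma]]$ be the idempotent of the trivial character. For each prime $p$ define a distribution with values in $\QQ\otimes\QQ^\times$ by
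\[\Phi_p(\zeta):=\begin{cases}\varphi(p^k)^{-1}\otimes p,&\text{if $\zeta$ has order $p^k$ for some $k\geq1$,}\\0,&\text{otherwise.}\end{cases}\]
We have $\bar\Phi(\zeta^{-1})=\bar\Phi(\zeta)$ and $\Zh^\times=\{\pm1\}\times\Gamma$. Since $s_p(\Phi)=p$, it follows from \eqref{sn} that
\begin{equation}\label{haar}
e_\Gamma\bar\Phi=\sum_p\Phi_p .
\end{equation}

We use the following case of a result of Burns and Seo, and we need it only modulo torsion.

\begin{theorem}[{\cite[Th.~3.1]{BS}}]\label{BSthm}
Let $f\in\D_\QQ(\Gm)$, and let $q$ be a prime dividing the order $n$ of $\zeta\in\mu^*$. Then the image of $f(\zeta)$ in $\ZZ_{(q)}\otimes\QQ(n)^\times$ lies in the $\ZZ_{(q)}[(\ZZ/n)^\times]$-module generated by $1-\zeta$.
\end{theorem}

\begin{proposition}\label{integral}
For each $f\in\D_K(G)$ there are unique elements $\lambda\in X\otimes\QQ[[\Gamma]]$, of degree zero, and $a_p\in\QQ\otimes X$ such that
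\begin{equation}\label{form}
\bar f=\lambda\bar\Phi+\sum_pa_p\Phi_p .
\end{equation}
For every prime $q$, the element $r_q(f):=\lambda+a_qe_\Gamma$ belongs to $X\otimes\ZZ_{(q)}[[\Gamma]]$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that the right-hand side of \eqref{form} vanishes. A non-trivial character $\chi$ of $\Gamma$ extends to an even Dirichlet character, say of conductor $n$. For $\zeta$ of order $n$ we have $e_\chi\Phi_p(\zeta)=0$, while $e_\chi\bar\Phi(\zeta)\ne0$ by the non-vanishing of Dirichlet $L$-values at $1$. Hence $\chi(\lambda)=0$. It follows that $\lambda=0$, and then that every $a_p$ is zero. This argument also applies with coefficients in $\QQ_q$.

\emph{The case of $\Gm$ over $\QQ$.} Fix $q$. For each multiple $n$ of $q$, let $Z(n)$ be the set of $\rho\in\ZZ_q[[\Gamma]]$ for which the $(\ZZ_q\otimes\Lambda)$-valued distribution $\bar f-\rho\bar\Phi$ vanishes at level $n$. This set is compact, and it is non-empty by Theorem~\ref{BSthm}. By \eqref{R1} we have $Z(nq)\subseteq Z(n)$, so $Z'(n):=\bigcap_kZ(nq^k)$ is non-empty. By Lemma~\ref{tower}(ii), $Z'(m)\subseteq Z'(n)$ whenever $n\mid m$. So there is a $\rho$ for which $g:=\bar f-\rho\bar\Phi$ vanishes at every level divisible by $q$.

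We claim that $g$ is constant on each level $n$ prime to $q$. (This step is in the spirit of the restriction sequences of \cite{BBDS}.) By \eqref{R2} for the prime $q$, we have $g(\xi^q)=g(\xi)$ whenever $\xi$ has order prime to $q$. Fix $a$ prime to $n$, and $i\ge2$. No $q^2$-th root of $q$ lies in $\QQ^\cyc$. So Chebotarev's theorem gives a prime $\ell$ with $\ell\equiv a\bmod n$ and $\ell\equiv1\bmod q^i$, modulo which $q$ is not a $q^2$-th power. The order of $q$ modulo $\ell$ is then divisible by $q^{i-1}$.

The class of $q^{\varphi(n)}$ generates a subgroup $C$ of $\Gal(\QQ(n\ell)/\QQ(n))$ that fixes the values of $g$ at level $n\ell$, and $q^{i-1}$ divides $\varphi(n)\cdot\#C$. For $\zeta$ of order $n$, relation \eqref{R2} now gives
\[g(\zeta^a)-g(\zeta)\in\#C\cdot(\ZZ_q\otimes\Lambda_n).\]
As $i$ is arbitrary, the claim follows from Lemma~\ref{free}.

By Theorem~\ref{BSthm}, $s_p(\bar f)=a_p\otimes p$ for some $a_p\in\QQ$. The claim and \eqref{sn} then give $g=\sum_p(a_p-\deg\rho)\Phi_p$. Since $g$ vanishes at level $q$, we have $\deg\rho=a_q$. By \eqref{haar}, the identity \eqref{form} therefore holds with $\rho-a_qe_\Gamma\in\QQ_q[[\Gamma]]$ in place of $\lambda$. Applying a $\QQ$-linear retraction $\QQ_q\to\QQ$ to the coefficients gives a solution $\lambda\in\QQ[[\Gamma]]$. By uniqueness the two solutions agree. Thus $r_q(f)=\rho$ has coefficients in $\QQ\cap\ZZ_q=\ZZ_{(q)}$.

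\emph{The general case.} By Proposition~\ref{reduction}(ii) and the case just treated, \eqref{form} has a solution, and $m\,r_q(f)\in X\otimes\ZZ_{(q)}[[\Gamma]]$ for some $m\ge1$. It remains to remove $m$.

Take $b=1+q^j$ with $j$ large, and let $\gamma\in\Gamma$ have component $b$ at $q$ and $1$ elsewhere. Put
\[\theta:=([\gamma]-1)([\gamma]-b).\]
If $\gamma\in\Gamma_N$, then $\theta$ kills $G(K'^{\,\cyc})_\tor$ by Lemma~\ref{ribet}, and so kills every torsion-valued element of $\D_K(G)$. For $j$ large, the same holds for any given finite list of pairs $(K,G)$.

Let $S:=X\otimes\Gm$ be the maximal split subtorus of $G$. By \eqref{form}, the image of $f$ in $\D_K(G/S)$ is torsion-valued. Hence $\theta f$ lies in $\D_K(S)=X\otimes\D_K(\Gm)$. By Proposition~\ref{reduction}(i), its coordinates $f_i$ with respect to a basis of $X$ lie in $\D_E(\Gm)$ for some finite Galois extension $E$ of $\QQ$ that depends only on $K$. For $\sigma\in\G_\QQ$, the element $\sigma*f_i-f_i$ of $\D_E(\Gm)$ is torsion-valued by \eqref{form}, and so is killed by $\theta$. Since $\theta$ commutes with $\sigma*$, we conclude that $\theta^2f\in X\otimes\D_\QQ(\Gm)$. Therefore
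\[\theta^2r_q(f)=r_q(\theta^2f)\in X\otimes\ZZ_{(q)}[[\Gamma]].\]

Now $\theta\equiv([\gamma]-1)^2\bmod q$, and $[\gamma]-1$ is not a zero-divisor in $\FF_q[[\Gamma]]$. Indeed, for each $n$ there is a multiple $n'$ such that some power of $\gamma$ defines an element of order $q$ in $\Gamma_n/\Gamma_{n'}$. A $\gamma$-invariant element of $\FF_q[\Gamma/\Gamma_{n'}]$ then has image zero in $\FF_q[\Gamma/\Gamma_n]$.

Suppose that $q^ir_q(f)$ is $q$-integral for some $i\ge1$. Its reduction modulo $q$ is killed by $\theta^2$, and so is zero. Hence $q^{i-1}r_q(f)$ is $q$-integral. The result follows by descending induction on $i$.
\end{proof}

\subsection{Torsion-valued distributions}\label{torsion section}

\begin{proposition}\label{torsion}
The torsion-valued elements of $\D_K(G)$ form the group $\cT\oplus\cW$, and the map $\prod_qY_q\to\cW$ is bijective.
\end{proposition}

\begin{proof}
\emph{The examples are distributions.} A function with constant value $t_n$ on each level $n$ is a distribution if and only if, for all $n>1$ and primes $\ell$,
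\begin{equation}\label{tn}
\ell t_{n\ell}=t_n\ \text{ if }\ell\mid n,\qquad(\ell-1)t_{n\ell}=0\ \text{ if }\ell\nmid n .
\end{equation}
Among families in which each $t_n\in G(K)$ has finite order prime to $n$, the solutions are exactly those of Example~\ref{exT}.

Next let $y\in Y_q$ and $\ell\ne q$. Clearly $[\ell]y\in Y_q$. We also have $([\ell]y-y)/(\ell-1)\in Y_q$. This is clear if $\ell\equiv1\bmod q^*$ or $q\nmid\ell-1$. In the remaining case $q=2$ and $\ell\equiv3\bmod4$. The condition defining $Y_2$ is $y(\sqrt{-1})\equiv y(-\sqrt{-1})\bmod4$. So $([\ell]y-y)/(\ell-1)$ is twice an odd function with values in $\ZZ_2\otimes X^c$, and it again satisfies the condition. It follows from \eqref{rec} that every $y_m$ lies in $Y_q$.

The function $w_y$ is equivariant, and \eqref{rec} is precisely the relation \eqref{dist} for a prime $a=\ell\ne q$. For $a=q$, write the root of unity on the right of \eqref{dist} as $\varepsilon\xi$, as in Example~\ref{exW}. If $\xi$ has order at least $q^*$, then the relation follows from $\prod_{\xi'^q=\xi}(-\xi')=-\xi$. If $\xi$ has order $q^*/q$, it follows from
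\[\sum_{\eta\in P_q}y_m(\eta)(-\eta)=\pm\sum_{\eta\in P_q}y_m(\eta)(\eta)=0.\]
If $q=2$ and $\xi=1$, all terms are zero. So $w_y\in\D_K(G)$. The values of $w_y$ are $q$-primary, and those at the levels $q^k$ determine $y$. Hence $\cW\cong\prod_qY_q$. This group is torsion-free, so it meets the torsion group $\cT$ trivially.

\emph{There are no others.} Let $f\in\D_K(G)$ be torsion-valued. Since $G(K)_\tor$ is finite, we may treat the primary components separately and assume that the values of $f$ are $q$-primary. Choose $k_0$ with $q^*\mid q^{k_0}$ and $U_{k_0}\subseteq\Gamma_N$, where $U_k:=1+q^k\ZZ_q$.

Suppose that the order of $\zeta$ has $q$-part $q^k$ with $k\ge k_0$. Then $f(\zeta)$ is fixed by $U_k$. By Lemma~\ref{ribet}, $f(\zeta)=x(-\zeta)+t$ with $x\in\ZZ_q\otimes X^c$ and $t\in G(K')[q^\infty]$. If $k>k_0$, then \eqref{R1} gives $f(\zeta^q)=x(-\zeta^q)+qt$. By descending from high levels we see that one can always take $t=0$, and $x$ is then unique modulo $q^k$. So for each root of unity $\varepsilon$ of order prime to $q$, and each generator $z=(z_k)_k$ of $\varprojlim_k\mu_{q^k}$, there is a unique $y(\varepsilon,z)\in\ZZ_q\otimes X^c$ with
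\[f(\varepsilon^{1/q^k}z_k)=y(\varepsilon,z)(-z_k)\qquad\text{for all }k\ge k_0 .\]
Here $\varepsilon^{1/q^k}$ is the root of order prime to $q$. The function $y$ is $\G_K$-equivariant, and in particular $y(\varepsilon,z^u)=y(\varepsilon,z)$ for $u\in U_{k_0}$. For each prime $\ell\ne q$, relation \eqref{dist} gives
\begin{equation}\label{yrel}
\sum_{\varepsilon'^\ell=\varepsilon}y(\varepsilon',z)=\ell\,y(\varepsilon,z^\ell).
\end{equation}

Let $\varepsilon$ have order $m$, let $a$ be prime to $m$, and let $i\ge k_0$. Choose a prime $\ell\nmid Nm$ with $\ell\equiv a\bmod m$ and $\ell\equiv1\bmod q^i$. In \eqref{yrel} for $\varepsilon^\ell$, the $\ell-1$ terms with $\varepsilon'\ne\varepsilon$ are equal, by equivariance under $\ZZ_\ell^\times$. Hence $y(\varepsilon,z)\equiv y(\varepsilon^a,z)\bmod q^i$. As $i$ is arbitrary, $y(\varepsilon,z)=y_m(z)$ depends only on $m$ and $z$. Now \eqref{yrel} says that the functions $y_m$ satisfy \eqref{rec}, with $([\ell]y_m)(z)=y_m(z^\ell)$.

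Let $\chi$ be a $\QQ_q^c$-valued character of $\ZZ_q^\times/U_{k_0}$ that is non-trivial on $1+q^*\ZZ_q$. There are infinitely many primes $\ell\equiv1\bmod q^*$ with $\chi(\ell)\ne1$. For each of them $\chi(\ell)-1$ has $q$-adic valuation at most $1/(q-1)$, so $(\ell\chi(\ell)-1)/(\ell-1)$ has valuation at most $-1/2$. If $m$ is a product of distinct such primes, then the $\chi$-component of $y_m$ is that of $y_1$ multiplied by the product of these factors. But the $\chi$-components of the integral functions $y_m$ have bounded denominators. Hence the $\chi$-component of $y_1$ is zero.

It follows that $y_1(z)$, and hence each $y_m(z)$, depends only on the component of $z$ in $P_q$. Using \eqref{R1} to descend from level $mq^{k_0}$, we find that $f$ is given by the formula of Example~\ref{exW} at all levels divisible by $q^*$.

Take $\varepsilon$ of prime order $\ell\equiv1\bmod q^*$, so that $y_\ell=y_1$. By \eqref{dist} and Lemma~\ref{constant}(ii),
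\[\sum_{\eta\in P_q}y_1(\eta)(-\eta)=\sum_{\eta\in P_q}f(\varepsilon\eta)=f(\varepsilon^{q^*})-f(\varepsilon^{q^*/q})=0 .\]
Thus $y_1\in Y_q$. The distribution $f-w_{y_1}$ vanishes at all levels divisible by $q^*$, and so by \eqref{R1} at all levels divisible by $q$. By Lemma~\ref{constant}(ii) it is constant on every other level, with value in $G(K)[q^\infty]$. By \eqref{tn} it belongs to $\cT$.
\end{proof}

\subsection{Completion of the proof}\label{completion}
Summing \eqref{form} over level $p$, and using $\deg\lambda=0$, gives $s_p(\bar f)=a_p(p)$. So the element $a_p(f)$ of Theorem~\ref{main} exists and is the coefficient $a_p$ in \eqref{form}.

\begin{proposition}\label{existence}
The image of the map $f\mapsto(a_p(f))_p$ is $\cA$.
\end{proposition}

\begin{proof}
Let $f\in\D_K(G)$ and let $q$ be a prime. By Proposition~\ref{integral}, $a_q=\deg r_q(f)$ lies in $\ZZ_{(q)}\otimes X$, and $g:=f-r_q(f)\Phi$ is an equivariant distribution with values in $\ZZ_{(q)}\otimes G(K^c)$. By \eqref{haar} and \eqref{form} we have $\bar g=\sum_p(a_p-a_q)\Phi_p$. In particular, $g$ is torsion at every level that is not a prime power. For $p\ne q$, Lemma~\ref{constant}(ii) shows that the value of $g$ at level $p$ lies in $\ZZ_{(q)}\otimes G(K)$. Hence $(a_p-a_q)/(p-1)\in\ZZ_{(q)}\otimes L_p$, and so $(a_p)_p\in\cA$.

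Conversely, let $(a_p)_p\in\cA$. For $i\ge1$ put $H_i:=\Gamma_{4\cdot i!}$ and $d_i:=[\Gamma:H_i]$, and let $\nu_i\in\ZZ[\Gamma]$ be the sum of a set of coset representatives for $H_i$ in $\Gamma$. By the Chinese Remainder Theorem there are $b_i\in X$, with $b_1=0$, such that
\[b_i-a_q\in d_i(\ZZ_{(q)}\otimes X)\quad\text{for every prime }q.\]
Then $b_{i+1}-b_i\in d_iX$. Define
\[\lambda:=\sum_{i\ge1}(b_{i+1}-b_i)\otimes(d_i^{-1}\nu_i-e_\Gamma)\in X\otimes\QQ[[\Gamma]].\]
The terms with $i\ge j$ vanish in $X\otimes\QQ[\Gamma/H_j]$, so the sum is well defined, and it has degree zero. The image of $r_q:=\lambda+a_qe_\Gamma$ in $X\otimes\QQ[\Gamma/H_j]$ is
\[\sum_{i<j}\frac{b_{i+1}-b_i}{d_i}\otimes\nu_i+\frac{a_q-b_j}{d_j}\otimes\nu_j .\]
Hence $r_q\in X\otimes\ZZ_{(q)}[[\Gamma]]$.

For $p\ne q$, the definition of $\cA$ provides an element $x_{p,q}$ of $\ZZ_{(q)}\otimes G(K)$ with image $(p-1)^{-1}(a_p-a_q)(p)$ in $\QQ\otimes G(K)$. Let $g_q$ be the function with value $p^{1-k}x_{p,q}$ at level $p^k$, for all $p\ne q$ and $k\ge1$, and with value $0$ at all other levels. It satisfies \eqref{tn}. So
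\[f_q:=r_q\Phi+g_q\]
is an equivariant distribution with $f_q(\zeta)\in\ZZ_{(q)}\otimes G(K(\zeta))$. By \eqref{haar}, $\bar f_q=\lambda\bar\Phi+\sum_pa_p\Phi_p$, and this is independent of $q$.

Let $B$ be an abelian group with finite torsion subgroup. Then $B$ maps bijectively onto the set of families in $\prod_q(\ZZ_{(q)}\otimes B)$ whose members have a common image in $\QQ\otimes B$. This is clear when $B$ is finite or torsion-free, and the general case follows from these two. Taking $B=G(K(\zeta))$, we obtain a unique $f(\zeta)\in G(K(\zeta))$ that maps to $f_q(\zeta)$ for every $q$. Equivariance and \eqref{dist} can be checked after localising at each prime. So $f\in\D_K(G)$, and $a_p(f)=a_p$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r\in X\otimes\ZZ[[\Gamma]]$, the expression \eqref{form} of $r\Phi$ has $a_p=\deg r$ for all $p$ and $\lambda=r-(\deg r)e_\Gamma$. By uniqueness, $r\Phi$ is torsion-valued only if $r=0$. Together with Proposition~\ref{torsion}, this shows that $X\otimes\ZZ[[\Gamma]]\cong\cC$, that the sum $\cT+\cW+\cC$ is direct, and that this sum maps to zero in $\cA/X$.

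Conversely, suppose that $a_p(f)=a\in X$ for all $p$. By Proposition~\ref{integral}, $r:=\lambda+ae_\Gamma$ is $q$-integral for every $q$, and so lies in $X\otimes\ZZ[[\Gamma]]$. By \eqref{haar}, $f-r\Phi$ is torsion-valued, and so lies in $\cT\oplus\cW$. The theorem now follows from Propositions~\ref{torsion} and~\ref{existence}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $X\ne0$, then the non-zero elements of $\cC$ are not torsion-valued. If $X=0$, then $\cC$ and $\cA$ vanish, and if $X^c=0$, then so does $\cW$. This proves (i). Claim (ii) follows from Proposition~\ref{reduction}.

For $\Gm$ over $\QQ$ we have $X=L_p=\ZZ$ and $G(\QQ)_\tor=\{\pm1\}$, which gives the stated descriptions of $\cT$ and $\cA$. Each $Y_q$ is the module $\ZZ_q$ of constant maps. Hence $\cT\oplus\cW=\cT\oplus\cW'$, where $\cW'$ consists of the functions $\zeta\mapsto(-\zeta)^b$ with $b\in\Zh$. Now $(1-[-1])\Phi$ is the function $\zeta\mapsto-\zeta$, and the $R$-module it generates is $\cW'$ (cf.\ \cite[Th.~1.2]{BS}). Since $R=\ZZ[[\Gamma]]+R(1-[-1])$, we have $R\Phi=\cC+\cW'$. This proves (iii).
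\end{proof}

\end{document}
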